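\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cond}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
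\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Differential operators generated by derivations]{On affine varieties whose differential operators \\ are generated by derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: differential operator, derivation, Nakai's conjecture, non-normal variety.}

\begin{abstract}
By a theorem of Becker and Rego, the differential operators on an affine variety in characteristic zero are generated by derivations if the tangent sheaf is locally free. The converse is the half of Nakai's conjecture left open by the recent counterexample to the Zariski--Lipman conjecture. We prove that a normal affine variety with locally free tangent sheaf is the normalization of a non-normal variety whose differential operators are generated by derivations if and only if it is singular. Together with that counterexample, this disproves the converse in every dimension at least two. We also prove that the converse does hold in codimension two after normalization.
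\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK$ be an algebraically closed field of characteristic zero. All varieties are affine and irreducible, but they need not be normal. For a variety $Y=\Spec A$, we denote by $\Der(A)$ the module of $\KK$-derivations of $A$, by $\TT_Y$ the corresponding tangent sheaf, and by $\Diff^q(A)$ the module of differential operators of order at most $q$. The last module contains the $A$-module $\Delta^q(A)$ generated by the identity and the products of at most $q$ derivations. Taking unions over $q$, we obtain two rings $\Delta(A)\subset\Diff(A)$. We call $Y$ a \emph{Nakai variety} if $\Delta(A)=\Diff(A)$, and a \emph{strong Nakai variety} if $\Delta^q(A)=\Diff^q(A)$ for every $q$.

Grothendieck proved that smooth varieties have both properties \cite[\S16.11]{EGA}. Nakai's conjecture asserts that no other variety does. It is stated with the first property in \cite{MV73} and with the second one in \cite{Sin86}. The conjecture holds for curves \cite{MV73} and, more generally, for varieties with smooth normalization \cite{Tra99}. It also holds for quotients of the affine space by finite linear groups \cite{Ish85}, for the cubic cone \cite{BGG72}, and for several further classes of isolated hypersurface singularities, see \cite{LXZ25} and the references therein. It fails for certain one-dimensional local domains that are not essentially of finite type \cite{BLLS02}.

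Becker \cite{Bec78} and Rego \cite{Reg77} showed that every variety with locally free tangent sheaf is a strong Nakai variety. Such a variety is normal \cite{Lip65}, and the Zariski--Lipman conjecture asserts that it is smooth. Hence, Nakai's conjecture is the conjunction of the Zariski--Lipman conjecture and a positive answer to the following question.

\begin{question}
Is the tangent sheaf of every Nakai variety locally free?
\end{question}

A singular normal complex surface with free tangent sheaf was recently constructed in the preprint \cite{OAI26}. By the theorem of Becker and Rego, it is a counterexample to Nakai's conjecture as well. However, it leaves the Question open. A positive answer would repair the conjecture, by identifying Nakai varieties with the varieties that have a locally free tangent sheaf.

We show that the answer is negative. To this end, we study which normal varieties occur as normalizations of Nakai varieties. Our main result is the following.

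\begin{introthm}\label{main}
Let $X$ be a normal variety.
\begin{enumerate}
\item\label{main1} If $\TT_X$ is not locally free at some point of codimension two, then no variety with normalization $X$ is a Nakai variety.
\item\label{main2} If $X$ is smooth, then $X$ is the only Nakai variety with normalization $X$.
\item\label{main3} If $X$ is singular and $\TT_X$ is locally free, then $X$ is the normalization of infinitely many pairwise non-isomorphic strong Nakai varieties $Y$ such that $Y$ is not normal and $\TT_Y$ is not locally free.
\end{enumerate}
\end{introthm}

Statement \eqref{main2} is the theorem of Traves \cite{Tra99}. We include it because, with it, the three cases cover all normal surfaces. Theorem~\ref{main} does not depend on \cite{OAI26}. That preprint provides a variety as in \eqref{main3}, and so we obtain the following consequence.

\begin{introcor}\label{maincor}
For every $n\geq 2$ there are infinitely many pairwise non-isomorphic $n$-dimensional finitely generated $\CC$-domains $A$ such that $\Diff^q(A)=\Delta^q(A)$ for all $q$, while $A$ is not normal and $\Der(A)$ is not projective.
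\end{introcor}

The bound on $n$ is optimal by \cite{MV73}. We prove \eqref{main1} by comparing the growth of the symbols of products of derivations on a blowup of $X$ with the rank of the module of differential operators. The varieties in \eqref{main3} are obtained by pinching $X$ along a power of an ideal that is preserved by all derivations. Pinching along powers of an invariant ideal is used in \cite{DLR23} to produce non-normal toric varieties with the same automorphism group as their normalization. Differential operators on non-normal varieties with smooth normalization were studied in \cite{SS88}.

\section{Preliminaries}

\subsection{Differential operators}\label{sec-diff}

Let $A$ be a domain essentially of finite type over $\KK$, with field of fractions $K$. The module $\Diff^0(A)=A$ consists of the multiplication operators. For $q>0$, the module $\Diff^q(A)$ consists of the $\KK$-linear maps $P\colon A\to A$ with $[P,a]\in\Diff^{q-1}(A)$ for all $a\in A$. We always let $A$ act on the left. The following facts can be found in \cite[\S16]{EGA} and \cite[Chapter~15]{MR01}.

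Differential operators extend uniquely to localizations, and
$$\Diff^q(A)=\{P\in\Diff^q(K)\mid P(A)\subset A\}\,.$$
The module $\Diff^q(A)$ is the dual of a finitely generated $A$-module, and its formation commutes with localization. The formation of $\Der(A)$ and, by the Leibniz rule, that of $\Delta^q(A)$ also commute with localization. In particular, being a strong Nakai variety is a local property.

Given derivations $\delta_1,\ldots,\delta_n$ and a multi-index $\alpha$, we write $\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n}$. If $A$ is regular and $\delta_1,\ldots,\delta_n$ is a basis of $\Der(A)$, then
\begin{equation}\label{eq:basis}
\Diff^q(A)=\bigoplus_{|\alpha|\leq q}A\,\delta^\alpha\,,
\end{equation}
and the associated graded ring of $\Diff(A)$ is the polynomial ring over $A$ in the symbols of the $\delta_i$. This applies, in particular, to the field $K$. Thus $\Diff^q(A)$ always has rank $\binom{q+n}{n}$, where $n$ is the transcendence degree of $K$ over $\KK$.

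\subsection{Stable ideals and normalization}\label{sec-stable}

An ideal of $A$ is called \emph{stable} if it is preserved by every element of $\Der(A)$. Products of stable ideals are stable. We will apply the following results of Seidenberg.

\begin{theorem}[{\cite{Sei66,Sei67}}]\label{seidenberg}
\leavevmode
\begin{enumerate}
\item[$(i)$] Every derivation of a finitely generated $\KK$-domain preserves its integral closure.
\item[$(ii)$] If a derivation of a Noetherian $\KK$-algebra preserves an ideal, then it preserves the minimal primes of this ideal.
\item[$(iii)$] The ideal of the singular locus of a variety is stable.
\end{enumerate}
\end{theorem}

Let $Y=\Spec A$ be a variety with normalization $X=\Spec B$. The \emph{conductor}
$$\cond=\{c\in B\mid cB\subset A\}$$
is the largest ideal of $B$ contained in $A$. It is non-zero, and $A_c=B_c$ for all $c\in\cond$. We denote its zero set in $X$ by $V(\cond)$. The conductor is a stable ideal of $A$. Indeed, for $\delta\in\Der(A)$, $c\in\cond$ and $b\in B$, the element $\delta(c)b=\delta(cb)-c\,\delta(b)$ lies in $A$ by Theorem~\ref{seidenberg}~$(i)$. It is also clear that
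\begin{equation}\label{eq:conductor}
\cond\cdot\Diff^q(B)\subset\Diff^q(A)\,.
\end{equation}
In the opposite direction, we have the following standard fact.

\begin{lemma}\label{lift}
If $V(\cond)$ has codimension at least two in $X$, then $\Diff^q(A)\subset\Diff^q(B)$.
\end{lemma}

\begin{proof}
A differential operator on $A$ preserves $A_c=B_c$ for every non-zero $c\in\cond$. The intersection of these rings is $B$, since $B$ is normal and no prime of height one contains $\cond$.
\end{proof}

\subsection{Varieties with locally free tangent sheaf}

We need the theorem of Becker and Rego in the following form.

\begin{proposition}[{\cite{Bec78,Reg77}}]\label{becker-rego}
Let $X=\Spec B$ be a normal variety. If $\Der(B)$ is free with basis $\delta_1,\ldots,\delta_n$, then the operators $\delta^\alpha$ with $|\alpha|\leq q$ form a basis of $\Diff^q(B)$. In particular, if $\TT_X$ is locally free, then $X$ is a strong Nakai variety.
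\end{proposition}

\begin{proof}
Write $P\in\Diff^q(B)$ as $\sum_{|\alpha|\leq q} b_\alpha\delta^\alpha$ with rational functions $b_\alpha$. By \eqref{eq:basis}, these functions are regular on the smooth locus of $X$. They belong to $B$ because $X$ is normal.
\end{proof}

The next statement will be used only in the proof of Corollary~\ref{maincor}.

\begin{theorem}[{\cite{OAI26}}]\label{surface}
There exists a singular normal affine complex surface whose tangent sheaf is free of rank two.
\end{theorem}

\section{Proof of Theorem A}

Throughout this section, $X=\Spec B$ is a normal variety of dimension $n$ with function field $K$. We begin with the conditions that a Nakai variety imposes on its normalization. The first one is a local form of the theorem of Traves \cite{Tra99}, and the argument is his.

\begin{lemma}\label{traves}
Let $Y=\Spec A$ be a Nakai variety with normalization $X$. Then $V(\cond)\subset\Sing X$.
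\end{lemma}

\begin{proof}
The ideal $\cond^2$ of $A$ is stable, so it is preserved by $\Delta(A)=\Diff(A)$. By \eqref{eq:conductor}, we have $\cond\cdot P(u)\subset\cond^2$ for all $P\in\Diff(B)$ and all $u\in\cond^2$. Let $x$ be a smooth closed point of $X$ and let $u\in\cond^2$ be non-zero. Some Taylor coefficient of $u$ at $x$ is non-zero, so there exists $P\in\Diff(B)$ such that $P(u)$ does not vanish at $x$. Hence $\cond_x=\cond_x^2$. Since $\cond_x\neq0$, Nakayama's lemma gives $\cond_x=B_x$.
\end{proof}

To study the points of codimension two, we need the following lemma. It provides a local ring over which the derivations of $A$ span a free module.

\begin{lemma}\label{blowup}
Let $Y=\Spec A$ be a variety with normalization $X$, let $\nn\subset B$ be a prime of height two, and let $\kappa$ be the residue field of $R=B_\nn$. Assume that the $R$-module $R\cdot\Der(A)\subset\Der(K)$ is not free. Then there exist a one-dimensional Noetherian local ring $O\subset K$ dominating $R$ and derivations $\delta_1,\ldots,\delta_{n+1}\in\Der(A)$ such that:
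\begin{enumerate}
\item[$(i)$] $\Der(A)$ preserves $O$, and $\delta_1,\ldots,\delta_n$ is a basis of the $O$-module $O\cdot\Der(A)$;
\item[$(ii)$] if $\delta_{n+1}=a_1\delta_1+\ldots+a_n\delta_n$, then the residue class of some $a_j\in O$ is transcendental over~$\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_1,\ldots,\delta_s$ generate $\Der(A)$. For every subset $J\subset\{1,\ldots,s\}$ with $n$ elements, let $\delta_J$ be the exterior product of the $\delta_j$ with $j\in J$. It is an element of $\bigwedge^n_K\Der(K)\simeq K$, so we may regard $\mathfrak{a}=\sum_JR\,\delta_J$ as a non-zero fractional ideal of $R$. If $\mathfrak{a}$ were principal, it would be generated by one of the $\delta_J$. By Cramer's rule, the $\delta_j$ with $j\in J$ would then form a basis of $R\cdot\Der(A)$. Hence, $\mathfrak{a}$ is not principal.

Let $W\to\Spec R$ be the blowup of $\mathfrak{a}$. This morphism is projective and birational, and it is not an isomorphism. Since $R$ is normal, it is not finite, and so its closed fiber has a component of positive dimension. We let $O$ be the local ring of $W$ at the generic point of this component. Then $O$ dominates $R$ and its residue field is transcendental over $\kappa$. The dimension inequality \cite[Theorem~15.5]{Mat86} yields $\dim O=1$.

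After renumbering, $O$ is a localization of the affine chart $R'=R[\delta_J/\delta_{\{1,\ldots,n\}}]$, where $J$ runs over all subsets as above. Write
$$\delta_i=a_{i1}\delta_1+\ldots+a_{in}\delta_n\quad\mbox{for } i=1,\ldots,s\,.$$
By Cramer's rule $a_{ij}\in R'$, and each generator of $R'$ is a minor of the matrix $(a_{ij})$. Thus $R'=R[a_{ij}]$ and $R'\cdot\Der(A)$ is free with basis $\delta_1,\ldots,\delta_n$. The residue field of $O$ is generated over $\kappa$ by the classes of the $a_{ij}$, so one of these classes is transcendental. It has $i>n$, and we may assume $i=n+1$. This proves $(ii)$.

It remains to see that every $\delta\in\Der(A)$ preserves $R'$, and therefore $O$. It preserves $R$ by Theorem~\ref{seidenberg}~$(i)$. Moreover,
$$\sum_{j=1}^n\delta(a_{ij})\,\delta_j=[\delta,\delta_i]-\sum_{j=1}^n a_{ij}\,[\delta,\delta_j]\in R'\cdot\Der(A)\,,$$
and so $\delta(a_{ij})\in R'$. This proves $(i)$.
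\end{proof}

In the situation of Lemma~\ref{blowup}, products of at most $q$ derivations give on the order of $q^{n+1}$ independent operators modulo the maximal ideal of $O$. We now show that this is too many for a Nakai variety.

\begin{proposition}\label{codim-two}
Let $Y=\Spec A$ be a Nakai variety with normalization $X$ and let $\nn\subset B$ be a prime of height two. Then $\Der(B_\nn)$ is a free $B_\nn$-module, and it is generated by $\Der(A)$.
\end{proposition}

\begin{proof}
Let $R=B_\nn$ and $M=R\cdot\Der(A)\subset\Der(R)$. By Lemma~\ref{traves}, the set $V(\cond)$ has codimension at least two, so $M$ and $\Der(R)$ agree at all primes of height one. If $M$ is free, it is the intersection of its localizations at these primes, and hence $M=\Der(R)$. It is therefore enough to prove that $M$ is free.

Assume that $M$ is not free, and take $O$ and $\delta_1,\ldots,\delta_{n+1}$ as in Lemma~\ref{blowup}. Let $\mm_O$ be the maximal ideal of $O$ and let $F$ be its residue field. We define
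$$\UU=\bigoplus_{\alpha\in\mathbb{Z}_{\geq0}^n}O\,\delta^\alpha\subset\Diff(K)\,.$$
By Lemma~\ref{blowup}~$(i)$, the module $O\cdot\Der(A)=O\delta_1\oplus\ldots\oplus O\delta_n$ preserves $O$ and is closed under brackets. Reordering products, we see that $\UU$ is a ring. It contains $A$ and $\Der(A)$, so it contains $\Delta(A)=\Diff(A)$.

Fix a non-zero $c\in\cond$. By \eqref{eq:conductor}, we have $c\cdot\Diff^q(R)\subset\UU$ for all $q$. Since $O$ is a one-dimensional Noetherian local domain, the ideal $c\,\mm_O$ contains a power of $\mm_O$. Hence, it contains a system of parameters $f,g$ of $R$, and we obtain
\begin{equation}\label{eq:inclusion}
(f,g)\cdot\Diff^q(R)\subset\mm_O\,\UU\quad\mbox{for all } q\,.
\end{equation}
The module $\Diff^q(R)$ is reflexive over the two-dimensional normal ring $R$, so it is maximal Cohen--Macaulay. The length of its quotient by $(f,g)$ is therefore its multiplicity with respect to $(f,g)$, which is proportional to the rank \cite[Theorems~14.8 and~17.11]{Mat86}. Letting $\lambda=\length R/(f,g)$, this gives
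\begin{equation}\label{eq:length}
\length\big(\Diff^q(R)/(f,g)\Diff^q(R)\big)=\lambda\binom{q+n}{n}\,.
\end{equation}

We claim that the operators $\delta^\alpha\delta_{n+1}^j$, with $\alpha\in\mathbb{Z}_{\geq0}^n$ and $j\geq0$, are linearly independent over $\kappa$ in $\UU/\mm_O\,\UU$. Let $\xi_1,\ldots,\xi_n$ be the symbols of $\delta_1,\ldots,\delta_n$. The symbol of $\delta_{n+1}$ reduces to
$$\eta=\bar a_1\xi_1+\ldots+\bar a_n\xi_n\in F[\xi_1,\ldots,\xi_n]\,.$$
By Lemma~\ref{blowup}~$(ii)$, some $\kappa$-derivation of $F$ does not annihilate all the $\bar a_j$. Extend it to $F(\xi_1,\ldots,\xi_n)$ by sending each $\xi_i$ to zero. It annihilates every element algebraic over $\kappa(\xi_1,\ldots,\xi_n)$, but it does not annihilate $\eta$. Hence, $\xi_1,\ldots,\xi_n,\eta$ are algebraically independent over $\kappa$. Given a non-trivial linear relation among the classes of the $\delta^\alpha\delta_{n+1}^j$, its terms with $|\alpha|+j$ maximal would yield a non-trivial relation among the monomials $\xi^\alpha\eta^j$. This proves the claim.

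Let now $N$ be the $R$-submodule of $\Diff^q(R)\cap\UU$ generated by the $\delta^\alpha\delta_{n+1}^j$ with $|\alpha|+j\leq q$. By the claim, $N/(N\cap\mm_O\,\UU)$ has length $\binom{q+n+1}{n+1}$. By \eqref{eq:inclusion}, it is a subquotient of the module in \eqref{eq:length}. Therefore,
$$\lambda\geq\binom{q+n+1}{n+1}\Big/\binom{q+n}{n}=\frac{q+n+1}{n+1}\quad\mbox{for all } q\,.$$
This is impossible, since $\lambda$ does not depend on $q$.
\end{proof}

We turn to the construction of non-normal Nakai varieties. The next lemma provides the subvariety along which we will pinch. It is a form of the algebraicity of isosingular loci, see \cite{Eph78,CH22}, and we give a direct proof. It is not needed when $X$ has an isolated singular point, since one can then pinch at that point.

\begin{lemma}\label{minimal}
Let $I$ be maximal among the proper stable ideals of $B$. Then $Z=\Spec B/I$ is a smooth variety and the natural map $\Der(B)\to\Der(B/I)$ is surjective.
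\end{lemma}

\begin{proof}
The ideal $I$ is prime by Theorem~\ref{seidenberg}~$(ii)$. Let $C=B/I$, let $F$ be its field of fractions, and let $\Lg\subset\Der(C)$ be the image of $\Der(B)$. By the choice of $I$, no non-zero proper ideal of $C$ is preserved by $\Lg$, and the same holds in every localization of $C$. In particular, $Z$ is smooth by Theorem~\ref{seidenberg}~$(iii)$. The identity $\delta(a)\partial=[\delta,a\partial]-a[\delta,\partial]$ shows that the annihilator of $\Der(C)/\Lg$ is preserved by $\Lg$. Hence, it suffices to show that $F\cdot\Lg=\Der(F)$.

Let $\pp$ be the kernel of the multiplication map $C\otimes_\KK B\to C$ and fix $l\geq1$. The ring $\Lambda=(C\otimes_\KK B)/\pp^l$ is a finite $C$-algebra via the first factor. Choose a non-zero $h\in C$ such that $\Lambda_h$ is free over $C_h$, and fix a basis $e_1,\ldots,e_d$. The multiplication table of $\Lambda_h$ is a morphism
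$$\mu\colon Z_h\to H=\Hom(\KK^d\otimes\KK^d,\KK^d)\,,$$
and $\GL_d$ acts on $H$ by change of basis. Given $\partial\in\Der(C_h)$ and $u\in\gl_d(C_h)$, the map $\sum a_ie_i\mapsto\sum\partial(a_i)e_i+\sum a_iu(e_i)$ is a derivation of $\Lambda_h$ if and only if $\partial\mu+u\cdot\mu=0$. Thus,
\begin{equation}\label{eq:extension}
\partial \mbox{ extends to a derivation of }\Lambda_h\quad\mbox{if and only if}\quad \partial\mu\in\gl_d(C_h)\cdot\mu\,.
\end{equation}
The same criterion holds over $F$.

If $\delta\in\Der(B)$ has image $\bar\delta\in\Lg$, then $\bar\delta\otimes1+1\otimes\delta$ preserves $\pp$, so $\bar\delta$ extends to $\Lambda_h$. Let $H'\subset H$ be a closed $\GL_d$-invariant subset. Its ideal is preserved by $\gl_d$. By \eqref{eq:extension} and the chain rule, the pullback of this ideal under $\mu$ generates an ideal of $C_h$ preserved by $\Lg$. Hence, $\mu^{-1}(H')$ is either empty or all of $Z_h$. Apply this to the closure and to the boundary of an orbit that meets $\mu(Z_h)$. We find that $\mu(Z_h)$ lies in a single orbit. Orbit maps are smooth in characteristic zero, so $\partial\mu\in\gl_d(F)\cdot\mu$ for every $\partial\in\Der(F)$.

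Let now $\partial\in\Der(F)$, let $B_F=F\otimes_\KK B$, and denote the kernel of $B_F\to F$ again by $\pp$. We have shown that $\partial$ extends to a derivation $\theta_l$ of $B_F/\pp^l$ for every $l$. By Theorem~\ref{seidenberg}~$(ii)$, it preserves $\pp/\pp^l$. Since $1\otimes b-\bar b\otimes1\in\pp$, the derivation
$$B\to B_F/\pp^l\quad\mbox{given by}\quad b\mapsto\theta_l(1\otimes b)$$
reduces modulo $\pp$ to $b\mapsto\partial(\bar b)$.

Finally, present $B$ by $s$ generators and $r$ relations, and let $\varphi\colon B_F^s\to B_F^r$ be given by the Jacobian matrix. Its kernel is $F\otimes_\KK\Der(B)$. The derivation above is represented by a vector $v\in B_F^s$ with $\varphi(v)\in\pp^lB_F^r$. For $l$ large, the Artin--Rees lemma gives $\pp^lB_F^r\cap\varphi(B_F^s)\subset\varphi(\pp B_F^s)$. So $v$ is congruent modulo $\pp$ to an element of $\ker\varphi$. This means that $\partial\in F\cdot\Lg$.
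\end{proof}

\begin{definition}\label{def-pinching}
Assume that $X$ is singular. By Theorem~\ref{seidenberg}~$(iii)$, we can choose an ideal $I$ as in Lemma~\ref{minimal} with $Z\subset\Sing X$. Let $l\geq2$. Since $Z$ is smooth, the projection $B/I^l\to B/I$ admits a section $\sigma\colon B/I\to B/I^l$ that is a homomorphism of $\KK$-algebras. We fix one and define
$$A_l=\{b\in B\mid (b \bmod I^l)\in\sigma(B/I)\}\quad\mbox{and}\quad Y_l=\Spec A_l\,.$$
\end{definition}

When $Z$ is a point, we simply have $A_l=\KK+I^l$. In general, these rings have the following properties.

\begin{lemma}\label{pinching}
The scheme $Y_l$ is a non-normal variety with normalization $X$ and conductor $I^l$, and $X\to Y_l$ is a homeomorphism. The varieties $Y_l$ with $l\geq2$ are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
The ring $B/I^l$ is finite over $\sigma(B/I)$ and $I^l\subset A_l$. Hence, $B$ is finite over $A_l$, and $A_l$ is finitely generated by the Artin--Tate lemma. The finite morphism $X\to Y_l$ is an isomorphism away from $Z$, and it maps $Z$ isomorphically onto $\Spec A_l/I^l$. It is therefore the normalization and a homeomorphism.

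The conductor contains $I^l$. Conversely, if $cB\subset A_l$, then $cI\subset A_l\cap I=I^l\subset I^2$. The module $I/I^2$ is non-zero at the generic point of $Z$, so $c\in I$. This yields $c\in A_l\cap I=I^l$. In particular, $A_l\neq B$.

An isomorphism $A_l\simeq A_{l'}$ extends to an automorphism of $B$ sending $I^l$ to $I^{l'}$. It preserves their common radical $I$, so $I^l=I^{l'}$. By Nakayama's lemma, $l=l'$.
\end{proof}

We can now determine the differential operators on $Y_l$.

\begin{proposition}\label{pinching-nakai}
Assume that $X$ is singular and that $\TT_X$ is locally free. Then $Y_l$ is a strong Nakai variety and $\TT_{Y_l}$ is not locally free, for every $l\geq2$.
\end{proposition}

\begin{proof}
Write $A=A_l$. Away from $Z$, the variety $Y_l$ is isomorphic to $X$ and Proposition~\ref{becker-rego} applies. We may therefore work near a point of $Z$. The open sets $X_f$ with $f\in A$ form a basis of the topology of $X$ by Lemma~\ref{pinching}, and the construction of $A$ commutes with inverting $f$. So we may shrink $X$ around this point.

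After shrinking, there are $t_1,\ldots,t_m\in A$, with $m=\dim Z$, whose classes $\bar t_j\in B/I$ give a basis $d\bar t_1,\ldots,d\bar t_m$ of the module of differentials of $Z$. By Lemma~\ref{minimal}, the map
$$\Der(B)\to B^m\quad\mbox{given by}\quad \delta\mapsto\big(\delta(t_1),\ldots,\delta(t_m)\big)$$
is surjective modulo $I$. Shrinking again, we may assume that it is surjective and that its kernel, which is then projective, is free. Hence, $\Der(B)$ has a basis $\delta_1,\ldots,\delta_r,\partial_1,\ldots,\partial_m$ with
$$\delta_i(t_j)=0 \mbox{ for all } i,j,\qquad \partial_j(t_j)=1,\qquad \partial_i(t_j)=0 \mbox{ for } i\neq j\,.$$
Here $r=n-m\geq2$, because $Z\subset\Sing X$ and $X$ is normal.

We claim that $\delta\in\Der(B)$ preserves $A$ if and only if $\delta(t_j)\in A$ for all $j$. The condition is clearly necessary. Since $I^l$ is stable, $\delta$ induces a derivation of $B/I^l$. The composition $\delta\circ\sigma$ is a derivation of $B/I$ with values in $B/I^l$, and $\sigma(\bar t_j)$ is the class of $t_j$. Therefore,
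$$\delta(\sigma(b))\equiv\sum_{j=1}^m\sigma\Big(\frac{\partial b}{\partial\bar t_j}\Big)\,\delta(t_j)\pmod{I^l}\quad\mbox{for all } b\in B/I\,.$$
If all the $\delta(t_j)$ lie in $A$, the right hand side lies in $\sigma(B/I)$, which proves the claim. Since $\Der(A)\subset\Der(B)$, we conclude that
\begin{equation}\label{eq:derivations}
\Der(A)=B\delta_1\oplus\ldots\oplus B\delta_r\oplus A\partial_1\oplus\ldots\oplus A\partial_m\,.
\end{equation}
The $A$-module $B$ has rank one and is not projective, since a finite flat morphism of degree one is an isomorphism. By \eqref{eq:derivations}, the module $\Der(A)$ is not projective either.

Let now $P\in\Diff^q(A)$. By Lemma~\ref{lift}, we have $P\in\Diff^q(B)$. Proposition~\ref{becker-rego} then gives
$$P=\sum_{|\alpha|+|\beta|\leq q}b_{\alpha\beta}\,\delta^\alpha\partial^\beta\quad\mbox{with}\quad b_{\alpha\beta}\in B\,.$$
In a term with $\alpha\neq0$, we absorb the coefficient $b_{\alpha\beta}$ into the first factor $\delta_i$. By \eqref{eq:derivations}, this term is a product of at most $q$ derivations of $A$. Subtracting all these terms, we may assume that $P=\sum_{|\beta|\leq q}b_\beta\,\partial^\beta$. For every $\beta$ with $|\beta|\leq q$, the element
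$$P(t^\beta)=\beta!\,b_\beta+\sum_{|\gamma|<|\beta|}b_\gamma\,\partial^\gamma(t^\beta)$$
lies in $A$. By induction on $|\beta|$, all the coefficients $b_\beta$ lie in $A$. Hence, $P\in\Delta^q(A)$.
\end{proof}

\begin{remark}
For every variety $\Spec A$, the ring $\Delta(A)$ is left and right Noetherian, since its associated graded ring for the filtration $\Delta^q(A)$ is a quotient of the symmetric algebra of $\Der(A)$. Thus the rings $\Diff(A_l)$ of Proposition~\ref{pinching-nakai} are left and right Noetherian. In contrast, for a singular variety of dimension at least two with isolated singularities and smooth normalization, the ring of differential operators is never left Noetherian \cite[Section~7]{SS88}.
\end{remark}

For surfaces, the previous results also decide which members of two natural classes of non-normal varieties are Nakai varieties.

\begin{proposition}\label{surfaces}
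Assume that $X$ is a surface with $\TT_X$ locally free, and let $Y=\Spec A$ be a non-normal variety with normalization $X$.
\begin{enumerate}
\item[$(i)$] If $A=\KK+J$ for an ideal $J\subset B$ of finite codimension, then $Y$ is a Nakai variety if and only if $J$ is stable.
\item[$(ii)$] If $Y$ is seminormal, then $Y$ is a Nakai variety if and only if $V(\cond)\subset\Sing X$.
\end{enumerate}
When these conditions hold, $Y$ is a strong Nakai variety and $\Der(A)=\Der(B)$.
\end{proposition}

\begin{proof}
Assume that $Y$ is a Nakai variety. The condition in $(ii)$ holds by Lemma~\ref{traves}. In case $(i)$ we have $J=\cond$, so $J$ is preserved by $B\cdot\Der(A)$. This module equals $\Der(B)$ by Proposition~\ref{codim-two}, and hence $J$ is stable.

For the converse, we first check that $\Der(B)$ preserves $A$. This is clear in case $(i)$. In case $(ii)$, the conductor is a radical ideal of $B$ by \cite{Trv70}, so it contains the ideal $I$ of the finite set $\Sing X$. Since $I$ is stable and $B/I$ has no non-zero derivation, every derivation maps $B$ into $I\subset A$. In both cases, $\Der(A)=\Der(B)$ and $V(\cond)$ is finite. By Lemma~\ref{lift} and Proposition~\ref{becker-rego}, every $P\in\Diff^q(A)$ lies in $\Delta^q(B)$. Absorbing each coefficient into the first factor of its term, we write $P$ as the sum of $P(1)\in A$ and of products of at most $q$ elements of $\Der(B)=\Der(A)$.
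\end{proof}

The following example shows that neither the normalization nor the non-normal locus determines whether a variety is a Nakai variety.

\begin{example}
Let $X$ be a surface with $\TT_X$ locally free and with a unique singular point, whose ideal we denote by $\mm$. For every $l\geq2$, the surface $Y_l=\Spec(\KK+\mm^l)$ is a strong Nakai variety with the same Lie algebra of derivations as $X$. As in \cite{DLR23}, we also have $\Aut(Y_l)=\Aut(X)$, because automorphisms lift to the normalization and every automorphism of $X$ preserves $\mm^l$.

Let now $\pp\subset\mm$ be the ideal of an irreducible curve. It is not stable, because some vector field is transverse to the curve at a general point. Since $\pp=\bigcap_l(\pp+\mm^l)$, the ideal $\pp+\mm^l$ is not stable for some $l\geq2$. By Proposition~\ref{surfaces}~$(i)$, the surface $\Spec(\KK+\pp+\mm^l)$ is not a Nakai variety, although it lies between the Nakai varieties $X$ and $Y_l$.
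\end{example}

\begin{remark}
All our counterexamples are non-normal, and we do not know whether the Question has a positive answer when restricted to normal varieties. By Proposition~\ref{codim-two}, it does for normal surfaces, and the tangent sheaf of a normal counterexample would be locally free outside a subset of codimension at least three.
\end{remark}

It remains to assemble the statements announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{codim-two} gives \eqref{main1}. If $X$ is smooth, it is a Nakai variety by \eqref{eq:basis}, and every Nakai variety with normalization $X$ has conductor $B$ by Lemma~\ref{traves}. This gives \eqref{main2}. Under the hypotheses of \eqref{main3}, the varieties $Y_l$ of Definition~\ref{def-pinching} have all the required properties by Lemma~\ref{pinching} and Proposition~\ref{pinching-nakai}.
\end{proof}

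\begin{proof}[Proof of Corollary~\ref{maincor}]
Let $S$ be a surface as in Theorem~\ref{surface}. The variety $X=S\times\mathbb{A}^{n-2}$ is normal and singular, and its tangent sheaf is free. The result follows from Theorem~\ref{main}~\eqref{main3}.
\end{proof}

\end{document}
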